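\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\dist}{dist}
\def\R{\mathbb R}\def\C{\mathbb C}
\def\hc{\mathcal H}\def\ec{\mathcal E}\def\dc{\mathcal D}\def\oc{\mathcal O}
\def\la{\langle}\def\ra{\rangle}\def\pa{\partial}\def\ep{\epsilon}

\begin{document}
\title[Asymptotic completeness]{Asymptotic completeness for the wave equation with dissipative boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V(t)=e^{tG}$ be the semigroup of the wave equation outside an arbitrary smooth obstacle in $\R^d$, $d\ge2$, with the boundary condition $\pa_\nu u=\gamma(x)\pa_tu$. We describe the solutions whose total energy tends to zero. Under a non-resonance condition at the points where $\gamma=1$ and $d\gamma=0$, they form the closed span of the generalized eigenfunctions of $G$. Consequently the wave operators are complete if and only if $G$ has no eigenvalues. For $d=2$ and every bounded $\gamma\ge0$, and for $d=3$ under a mild regularity assumption, the non-resonance condition is removed. All disappearing solutions then vanish after a common finite time, and from that time on every decaying solution lies in the closed span of the generalized eigenfunctions.
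\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^d$, $d\ge2$, be the exterior of a compact obstacle with $C^\infty$ boundary $\Gamma$. We assume that $\Omega$ is connected, and we impose no non-trapping condition. Denote by $\nu$ the unit normal directed into $\Omega$, and let $\gamma\ge0$ be a bounded measurable function on $\Gamma$. The problem
\begin{equation}\label{1.1}
\begin{cases}u_{tt}-\Delta u=0&\text{in }\R^+\times\Omega,\\
\pa_\nu u-\gamma\,\pa_tu=0&\text{on }\R^+\times\Gamma,\\
(u,u_t)|_{t=0}=f=(f_1,f_2)\end{cases}
\end{equation}
defines a contraction semigroup $V(t)=e^{tG}$ on the energy space $\hc$, the completion of $H^1(\Omega)\times L^2(\Omega)$ for the norm $\|f\|^2=\int_\Omega|\nabla f_1|^2+|f_2|^2$. In $\re\lambda<0$ the spectrum of $G$ consists of isolated eigenvalues $\lambda_j$, with Riesz projections $P_j$ of finite rank. Set
$$\hc_\infty^+=\{f:\ V(t)f\to0\},\qquad \hc_\infty^-=\{f:\ V^*(t)f\to0\}\qquad(t\to+\infty).$$
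Two kinds of waves are known to be totally absorbed by the obstacle. The {\bf asymptotically disappearing} solutions come from the eigenvalues, and the {\bf disappearing} solutions vanish after a finite time. They give two subspaces of $\hc_\infty^+$,
$$\ec=\overline{\operatorname{span}}\,\bigcup_j\Ran P_j,\qquad \dc=\bigcup_{t>0}\operatorname{Ker}V(t).$$
The problem of asymptotic completeness is to decide whether these account for all totally absorbed waves.

This problem governs the scattering theory of \eqref{1.1}, founded by Lax and Phillips \cite{LP}. Let $U(t)=e^{tG_0}$ be the unitary group of the Neumann problem. By \cite{W} it may serve as the reference dynamics in place of the free one. The wave operators
$$W_-=\operatorname*{s-lim}_{t\to+\infty}V(t)U(-t),\qquad W_+=\operatorname*{s-lim}_{t\to+\infty}V^*(t)U(t)$$
satisfy $\overline{\Ran W_\pm}=(\hc^\pm_\infty)^\perp$ (see Lemma \ref{wave}). We call them {\bf complete} if these two closed subspaces coincide, that is, if $\hc_\infty^+=\hc_\infty^-$ (compare \cite{P0}). Colombini, Petkov and Rauch \cite{CPR} showed that one eigenvalue suffices to destroy completeness, and this has motivated a detailed study of the eigenvalues. Petkov \cite{P1}, improving on Majda \cite{M2}, located them in the cases $0<\gamma<1$ and $\gamma>1$, and he obtained Weyl formulas in \cite{P2,P3}. Majda \cite{M1} excluded disappearing solutions when $\gamma<1$, and when $\gamma>1$ under analyticity assumptions. To our knowledge, no description of $\hc_\infty^+$ and no converse to the theorem of \cite{CPR} were available.

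For dissipative Schr\"odinger operators, Faupin and Fr\"ohlich \cite{FF} identified the decaying states with the span of the generalized eigenfunctions, assuming that there are finitely many eigenvalues and spectral singularities. Here the perturbation sits in the boundary condition and there may be infinitely many eigenvalues. For trapping obstacles we also have no control of the resolvent near $i\R$ at high frequencies.

We now state our results. Let $\kappa=\operatorname{div}\nu$ be the sum of the principal curvatures of $\Gamma$, so that $\kappa>0$ for a ball, and put $\Gamma_-=\{\kappa\le0\}$. Let $B(x,\ep)$ denote geodesic balls in $\Gamma$ and set
\begin{align*}
X_+(\ep)&=\{x\in\Gamma:\ \gamma\ge1\text{ a.e. on }B(x,\ep)\},\\
X_-(\ep)&=\{x\in\Gamma:\ \gamma\le1-\ep\text{ a.e. on }B(x,\ep)\}.
\end{align*}
We distinguish two cases.

\medskip
(I) The dimension is arbitrary, $\gamma$ is $C^2$ near $\Gamma_-$, and every $x\in\Gamma_-$ with $\gamma(x)=1$, $d\gamma(x)=0$ is a non-degenerate critical point. If the Hessian at such a point has eigenvalues $-\omega_1^2,\dots,-\omega_{d-1}^2$ with all $\omega_j>0$, then
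\begin{equation}\label{1.2}
\kappa(x)+\sum_{j=1}^{d-1}(2n_j+1)\omega_j\ne0\quad\text{for all integers }n_j\ge0.
\end{equation}

(II) Either $d=2$, or $d=3$ and for some $\eta>0$
\begin{equation}\label{1.3}
\operatorname{area}\bigl(\Gamma\setminus(X_+(\ep)\cup X_-(\ep))\bigr)=\oc(\ep^\eta),\qquad\ep\to0.
\end{equation}
\medskip

Case (I) contains every smooth $\gamma$ for which $1$ is not a critical value, and in particular both cases of \cite{P1}. If $\kappa>0$, as for a finite union of disjoint strictly convex bodies, it contains every bounded $\gamma\ge0$. Condition \eqref{1.3} holds if $\Gamma$ and $\gamma$ are real analytic, if $\gamma$ is piecewise constant with jumps along finitely many Lipschitz arcs, and if $\gamma\ge1$.

\begin{theorem}\label{T1}
In the case {\rm(I)} we have $\hc_\infty^+=\ec$. Moreover, if $f\in\hc_\infty^+$ and $P_jf=0$ for all $j$, then $f=0$. In particular $\dc=\{0\}$.
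\end{theorem}

If \eqref{1.2} fails at a single point, disappearing solutions may exist (see the Appendix). In the case (II) they are the only obstruction. Introduce the extinction time
$$t_0=\inf\{t\ge0:\ V(t)\dc=\{0\}\}\in[0,\infty].$$

\begin{theorem}\label{T2}
In the case {\rm(II)} we have $t_0<\infty$ and
$$V(t_0)\hc_\infty^+\subset\ec,\qquad \{f\in\hc_\infty^+:\ P_jf=0\ \text{for all }j\}=\dc .$$
In particular, $\hc_\infty^+=\ec$ if there are no disappearing solutions.
\end{theorem}

\begin{corollary}\label{C}
In the case {\rm(I)} the wave operators are complete if and only if $G$ has no eigenvalues in $\re\lambda<0$. With or without eigenvalues, $\hc_\infty^+$ and $\overline{\Ran W_-}$ have zero intersection and dense sum. In the case {\rm(II)} the wave operators are complete if and only if there are neither such eigenvalues nor disappearing solutions.
\end{corollary}

For instance, for the ball in $\R^3$ and constant $0<\gamma\le1$ there are no eigenvalues \cite{P1,P3}, so the wave operators are complete. The absence of eigenvalues for other convex obstacles is the subject of the preprint \cite{P4}, which we do not use. We do not know whether Theorem \ref{T2} holds for every bounded $\gamma$ when $d\ge3$.

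The starting point of both proofs is that for $f\in\hc^+_\infty$ the function $(\lambda-G)^{-1}f$ continues analytically through the continuous spectrum. After the eigenvalues are removed, one obtains an entire function of finite order. This makes the classical Phragm\'en--Lindel\"of method of Keldysh and Agmon \cite{A} available in an exterior domain, and Theorem \ref{T1} is reduced to resolvent bounds on rays. Such bounds were used to prove backward uniqueness in \cite{LRT}, and by Renardy \cite{R} for $\gamma\equiv1$ in bounded domains with boundary of positive mean curvature. Condition \eqref{1.2} is of the type familiar from operators with double characteristics \cite{S}.

Theorem \ref{T2} is an analogue of Henry's theorem on small solutions of delay equations \cite{He}. Polynomial bounds on rays may now fail, and we need a bound of exponential type, which the usual Fredholm determinant is too large to give. We show that at frequency $\rho$ a perturbation of rank $\oc(\rho^{1-\alpha})$ makes all zeros of the boundary operator real and of the same type, except in a thin region along $i\R$. Its poles are then removed from the perturbation determinant by a spectral shift function in the sense of M.~G.~Krein.

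The plan is as follows. Section 2 contains a formula for the resolvent and the construction of the wave operators. The continuation through $i\R$ is obtained in Section 3, and the Dirichlet-to-Neumann map is studied in Section 4. These three sections apply to every bounded $\gamma\ge0$. The cases (I) and (II) are treated in Sections 5 and 6. The Appendix contains an example.

\section{The resolvent and the wave operators}

We have $f\in D(G)$ and $Gf=(f_2,h)$ if and only if $f_2\in H^1(\Omega)$, $h\in L^2(\Omega)$ and
$$\int_\Omega\nabla f_1\cdot\nabla\bar\varphi+\int_\Gamma\gamma f_2\bar\varphi=-\int_\Omega h\bar\varphi,\qquad\varphi\in H^1(\Omega).$$
The operator $G$ is injective, and $G^*=JGJ$, where $J(f_1,f_2)=(f_1,-f_2)$. Thus $\hc_\infty^-=J\hc_\infty^+$. Write $R(\lambda)=(\lambda-G)^{-1}$, so that $R(\lambda)^*=JR(\bar\lambda)J$. The identity $\re\la Gf,f\ra=-\|\sqrt\gamma f_2\|^2_\Gamma$ gives
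\begin{equation}\label{2.1}
2\int_0^\infty\|\sqrt\gamma\,(V(t)f)_2\|_\Gamma^2\,dt\le\|f\|^2.
\end{equation}
For $\ep>0$ and $v=R(\ep+ik)f$, the same identity and Plancherel's formula give
\begin{equation}\label{2.2}
\ep\|v\|^2+\|\sqrt\gamma v_2\|^2_\Gamma\le\frac{\|f\|^2}{\ep},\qquad
\int_\R\bigl(\ep\|v\|^2+\|\sqrt\gamma v_2\|_\Gamma^2\bigr)dk\le2\pi\|f\|^2.
\end{equation}

In the left half-plane we use the notation
$$\lambda=-\mu,\qquad r=|\mu|,\qquad\theta=\re\mu/r\in(0,1],$$
and the elementary inequality
\begin{equation}\label{2.3}
|\mu^2+x|\ge\theta(r^2+x),\qquad x\ge0.
\end{equation}
Given $y\in L^2(\Gamma)$, let $w\in H^1(\Omega)$ solve $(\Delta-\mu^2)w=0$, $-\pa_\nu w=y$. Put
$$K(\mu)y=(w,-\mu w)\in\hc,\qquad M(\mu)y=\mu w|_\Gamma .$$
Green's formula yields
\begin{equation}\label{2.4}
\re\mu\,\|K(\mu)y\|^2=\re\la y,M(\mu)y\ra .
\end{equation}

\begin{lemma}\label{M}
{\rm(a)} In the Schatten norm of exponent $d$ we have $\|M(\mu)\|_d\le C(1+r^2)/\re\mu$.

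{\rm(b)} $\|M(\mu)\|\le C\theta^{-1}r\log(1/r)$ for small $r$.

{\rm(c)} $M$ extends analytically, with compact values, across $i\R\setminus\{0\}$.
\end{lemma}

\begin{proof}
Let $\Delta_N$ be the Neumann Laplacian and let $X_ru=((r^2-\Delta_N)^{-1/2}u)|_\Gamma$. By \eqref{2.3}, $M(\mu)=\mu X_rYX_r^*$ with $\|Y\|\le\theta^{-1}$. The operator $X_1$ maps into $H^{1/2}(\Gamma)$, so $\|X_r\|_{2d}\le C\max(1,r^{-1})$. This proves (a).

Fix a large $s_0$. For $s\in[1/r,2/r]$ and $|\omega|=1$ we have
$$|u(s_0\omega)|^2\le2|u(s\omega)|^2+C\log(1/r)\int_{s_0}^\infty|\nabla u(t\omega)|^2t^{d-1}dt .$$
Average over $s$ and $\omega$, and apply the Poincar\'e and trace inequalities in $\Omega\cap\{|x|<s_0\}$. We get $\|u\|_\Gamma^2\le C\log(1/r)(\|\nabla u\|^2+r^2\|u\|^2)$, which gives (b).

Let $w_1$ be the solution for $\mu=1$, multiplied by a cut-off equal to $1$ near the obstacle. Then $w=w_1+(\mu^2-\Delta_N)^{-1}(\Delta-\mu^2)w_1$. So (c) follows from the continuation of the cut-off Neumann resolvent, which has no poles on $i\R\setminus\{0\}$ (see \cite[Chapter 4]{DZ}).
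\end{proof}

By (b), (c) and the analytic Fredholm theorem, $(1-\gamma M(\mu))^{-1}$ is meromorphic, with poles of finite rank, near $\{\re\mu\ge0\}\setminus\{0\}$. Let $\Sigma\subset\R$ consist of $0$ and of those $k$ for which $ik$ or $-ik$ is a pole. The only possible finite accumulation point of $\Sigma$ is $0$.

For $g\in\hc$ put $v=(\lambda+G^*)^{-1}g=-JR(\mu)Jg$. The operator $-G^*$ acts by the same differential expression as $G$, with the boundary condition $\pa_\nu v_1=-\gamma v_2$. Hence the solutions of $(\lambda-G)u=g$ are the vectors $u=v+K(\mu)y$ with $(1-\gamma M(\mu))y=-2\gamma v_2$. Therefore
\begin{equation}\label{2.5}
R(-\mu)g=v-2K(\mu)(1-\gamma M(\mu))^{-1}\gamma v_2|_\Gamma .
\end{equation}
In particular, the spectrum in $\re\lambda<0$ is discrete for every $\gamma$. By \eqref{2.2} and \eqref{2.4},
\begin{equation}\label{2.6}
\|R(-\mu)\|\le\frac1{\re\mu}\Bigl(1+C\|M(\mu)\|^{1/2}\|(1-\gamma M(\mu))^{-1}\|\Bigr).
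\end{equation}
For a compact interval $I\subset\R\setminus\Sigma$ and small $\ep>0$ they also give
\begin{equation}\label{2.7}
\ep\int_I\|R(-\ep\pm ik)g\|^2dk\le C_I\|g\|^2 .
\end{equation}

The next lemma is standard in the setting of \cite{LP,P0}. We prove it in order to cover even $d$ and rough $\gamma$.

\begin{lemma}\label{wave}
The operators $W_\pm$ exist and $\overline{\Ran W_\pm}=(\hc_\infty^\pm)^\perp$.
\end{lemma}

\begin{proof}
Let $E_I$ be the spectral projection of $-iG_0$ on a compact set $I\subset\R\setminus\{0\}$. By \eqref{2.4}, Lemma \ref{M}(c) and Kato's criterion of local smoothness \cite[Chapter 4]{Y}, we have $\int\|(U(t)E_Ig)_2\|_\Gamma^2dt\le C_I\|g\|^2$. Combine this with \eqref{2.1} and
$$\frac d{dt}\la V(t)f,U(t)E_Ig\ra=-\la\gamma(V(t)f)_2,(U(t)E_Ig)_2\ra_\Gamma .$$
It follows that $V^*(t)U(t)E_I$ and $E_IU(-t)V(t)$ converge strongly. In particular $W_+$ exists.

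The difference $(1-G)^{-1}-(1-G_0)^{-1}$ factors through the compact trace map $H^1(\Omega)\to L^2(\Gamma)$. So $\phi(G)-\phi(G_0)$ is compact for $\phi(z)=z(1-z)^{-2}$, and $\|(1-E_I)\phi(G)\|\to0$ as $I$ exhausts $\R\setminus\{0\}$. Since $\phi(G)$ has dense range and commutes with $V(t)$, the operators $U(-t)V(t)$ converge strongly to $W_+^*$. Thus $\operatorname{Ker}W_+^*=\hc_\infty^+$. Finally, $W_-=JW_+J$.
\end{proof}

\section{Continuation through the imaginary axis}

For $f,g\in\hc$ set
$$F(\lambda)=\la R(\lambda)f,g\ra,\qquad\re\lambda\ne0 .$$
For $\re\lambda>0$ this is the Laplace transform of $\la V(t)f,g\ra$. The function $F$ has no poles in $\re\lambda<0$ if $g\perp\ec$, and also if $P_jf=0$ for all $j$.

\begin{lemma}\label{glue}
If $f\in\hc_\infty^+$, then $F$ extends holomorphically across $i(\R\setminus\Sigma)$.
\end{lemma}

\begin{proof}
Let $I\subset\R\setminus\Sigma$ be a compact interval. By \eqref{2.6}, $|F|\le C/|\re\lambda|$ near $iI$, so $F$ has distributional boundary values from both sides. The resolvent identity gives
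$$F(\ep+ik)-F(-\ep+ik)=-2\ep\la R(\ep+ik)f,JR(-\ep-ik)Jg\ra .$$
Since $V(t)f\to0$,
$$\ep\int_\R\|R(\ep+ik)f\|^2dk=2\pi\ep\int_0^\infty e^{-2\ep t}\|V(t)f\|^2dt\to0\qquad(\ep\to0).$$
By \eqref{2.7} the difference above tends to $0$ in $L^1(I)$. The two boundary values agree, so $F$ is holomorphic across the interior of $iI$ (see \cite[Theorem 3.1.12]{Ho}).
\end{proof}

We shall use the following form of the Phragm\'en--Lindel\"of principle.

\medskip
(PL) A function which is holomorphic and of finite order for large $|\lambda|$, and polynomially bounded on each ray not contained in $\R\cup i\R$, has at most a pole at infinity.

\begin{proposition}\label{entire}
Let $f\in\hc_\infty^+$ and suppose that $F$ has no poles in $\re\lambda<0$. Then $F$ extends to an entire function of order at most $d+1$.
\end{proposition}

\begin{proof}
Put $\varpi=(1+|\lambda|^2)/|\re\lambda|$. Let $D(\mu)=\det_d(1-\gamma M(\mu))\not\equiv0$ be the regularized determinant. Lemma \ref{M}(a), \eqref{2.6} and Carleman's inequality \cite[Section XI.9]{DS} give
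$$\log^+|D(\mu)|+\log^+|D(\mu)F(-\mu)|\le C\varpi^d .$$
In the disc variable $z=(\mu-1)/(\mu+1)$, the weight $\varpi$ is comparable to $(1-|z|)^{-1}$. Hence the Nevanlinna characteristic of $F=(DF)/D$ on $|z|=s$ is $\oc((1-s)^{-d})$. Since $F$ is holomorphic in the disc, the Poisson formula yields
\begin{equation}\label{3.1}
\log^+|F(\lambda)|\le C\varpi^{d+1}.
\end{equation}
For $\re\lambda>0$ this estimate is trivial.

A non-negative subharmonic function $u$ satisfies $u(\lambda)^p\le C_p|B|^{-1}\int_Bu^p$ on discs $B$ centred at $\lambda$, for every $p>0$ (see \cite[Theorem 9.20]{GT}). Take $p=1/(2d+2)$ and the radius $|\lambda|/2$. This shows that a function holomorphic for large $|\lambda|$ and satisfying \eqref{3.1} has order at most $d+1$.

It remains to remove the points of $i\Sigma$. Since $V(t)f\to0$, we have $\ep F(\ep+ik)\to0$ for every real $k$. So it suffices to show that these points are at most poles. Near $ik$, $k\in\Sigma\setminus\{0\}$, we have $|F|\le C|\lambda-ik|^{-m}|\re\lambda|^{-1}$ for some $m$. Averaging $\log|F|$ over the disc of radius $|\lambda-ik|/2$ about $\lambda$ gives $|F|\le C|\lambda-ik|^{-m-1}$. Thus $F$ is holomorphic in $\C\setminus\{0\}$.

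The weight $\varpi$ is invariant under $\lambda\mapsto1/\lambda$, so $F(1/\lambda)$ has finite order at infinity. By Lemma \ref{M}(b) and \eqref{2.6} it is $\oc(|\lambda|)$ on every ray not contained in $i\R$. By (PL), the origin is at most a pole of $F$.
\end{proof}

\begin{proposition}\label{zero}
The wave operators are complete if and only if $\hc_\infty^+=\{0\}$.
\end{proposition}

\begin{proof}
If $\hc_\infty^+=\{0\}$, then $\hc_\infty^-=J\hc_\infty^+=\{0\}$. Conversely, suppose that $\hc_\infty^+=\hc_\infty^-$. This space then reduces $V(t)$. Let $G_\infty$ be the part of $G$ in it, and fix $k\notin\Sigma$. By Lemma \ref{glue} and the uniform boundedness principle, $(\ep+ik-G_\infty)^{-1}$ stays bounded as $\ep\searrow0$. So $ik$ lies in the resolvent sets of $G_\infty$ and $-G_\infty^*$. For $f\in\hc_\infty^+$ the difference
$$w=(ik-G_\infty)^{-1}f-(ik+G^*_\infty)^{-1}f$$
satisfies $ikw_1=w_2\in L^2(\Omega)$ and $(\Delta+k^2)w_2=0$. Rellich's theorem and unique continuation give $w=0$. Hence $G_\infty=-G_\infty^*$, and $V(t)$ is unitary on $\hc_\infty^+$. This forces $\hc_\infty^+=\{0\}$.
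\end{proof}

\section{Dirichlet-to-Neumann map}

Let $N(\mu)f=-\pa_\nu u|_\Gamma$, where $u\in H^1(\Omega)$ solves $(\Delta-\mu^2)u=0$, $u|_\Gamma=f$. This is an elliptic operator of order one. Thus
$$T(\mu)=N(\mu)-\mu\gamma:\ H^1(\Gamma)\to L^2(\Gamma),\qquad\re\mu>0,$$
is a holomorphic Fredholm family of index zero. For real $\mu$ it is self-adjoint and bounded below, with compact resolvent. Since $M=\mu N^{-1}$, we have $(1-\gamma M)^{-1}=1+\mu\gamma T^{-1}$. By \eqref{2.6},
\begin{equation}\label{4.1}
\|R(-\mu)\|\le Cr^2\bigl(1+\|T(\mu)^{-1}\|\bigr),\qquad\re\mu\ge1 .
\end{equation}
Norms of functions and operators on $\Gamma$ are taken in $L^2(\Gamma)$. Assume that $r$ is large and set
$$L=-\Delta_\Gamma,\qquad A=(r^2+L)^{1/2},\qquad\Lambda=(\mu^2+L)^{1/2},$$
$$a=\Lambda-\mu=\frac L{\Lambda+\mu},\qquad b=\frac{\re\mu}{\re\Lambda}\re a,\qquad e(f)=\la LA^{-1}f,f\ra,$$
and $\|f\|_*^2=\|f\|^2+e(f)$. All these operators are functions of $L$, and $\arg\Lambda$ lies between $0$ and $\arg\mu$. From \eqref{2.3} and $A/\sqrt2\le|\Lambda+\mu|\le2A$ we get
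\begin{equation}\label{4.2}
\re\Lambda\ge\theta^2A,\qquad|a|\le\frac{2L}A,\qquad\re a\ge\frac{\theta^2L}{4A},\qquad b\ge\frac{\theta^3rL}{4A^2}.
\end{equation}

Unlike \cite[Section 2]{P1}, we need the subprincipal term of $N$ explicitly.

\begin{lemma}\label{DN}
We have $T(\mu)=a+\kappa/2+\mu(1-\gamma)+E(\mu)$, where
$$\|E(\mu)f\|\le C\theta^{-6}r^{-1/2}\|f\|_* .$$
\end{lemma}

\begin{proof}
Let $s=\dist(x,\Gamma)$, and write $dx=j\,ds\,dS$ in normal coordinates. At $s=0$ we have $j=1$ and $\pa_sj=\kappa$. Moreover
$$j^{1/2}\Delta j^{-1/2}=\pa_s^2-L+sQ_s+q_0,$$
where $q_0$ is bounded and $Q_s$ is a smooth family of second order differential operators on $\Gamma$. For smooth $f$ put $v=e^{-s\Lambda}f$ and $u=\chi(s)j^{-1/2}v$, with a cut-off $\chi$ equal to $1$ near $0$. Then $u|_\Gamma=f$ and $-\pa_\nu u=(\Lambda+\kappa/2)f$. By \eqref{4.2}, the error $z=(\Delta-\mu^2)u$ satisfies
\begin{align*}
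\|z\|^2_\Omega&\le C\int_0^\infty\bigl(\|v\|^2+s^2\|Lv\|^2+s^4\|\Lambda v\|^2\bigr)ds\\
&\le C\theta^{-10}\la(A^{-1}+L^2A^{-3})f,f\ra\le C\theta^{-10}\|f\|_*^2 .
\end{align*}
The exact solution is $u+w$, where $w=(\mu^2-\Delta_D)^{-1}z$ and $\Delta_D$ is the Dirichlet Laplacian. So $Ef=-\pa_\nu w$. By \eqref{2.3} and elliptic regularity, $r\|w\|_{H^1}+\|w\|_{H^2}\le C\theta^{-1}\|z\|_\Omega$. It remains to use $\|\pa_\nu w\|^2\le C\|w\|_{H^1}\|w\|_{H^2}$.
\end{proof}

For a holomorphic family $X(\mu)$ which is symmetric for real $\mu$, define
$$q[X](f)=-\frac{\im\bigl(\bar\mu\la Xf,f\ra\bigr)}{\im\mu}=\re\la Xf,f\ra-\frac{\re\mu}{\im\mu}\im\la Xf,f\ra .$$
For real $\mu$ we take the limit, $q[X](f)=\la(X-\mu X')f,f\ra$. If $Y$ is symmetric and independent of $\mu$, then $q[Y](f)=\la Yf,f\ra$ and $q[\mu Y]=0$. The identity $\re\Lambda\im\Lambda=\re\mu\im\mu$ gives $q[a](f)=\la(\re a+b)f,f\ra$. Therefore
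\begin{equation}\label{4.3}
q[T](f)=\la(\re a+b+\kappa/2)f,f\ra+\oc(\theta^{-6}r^{-1/2})\|f\|_*^2 .
\end{equation}
For $|\arg\mu|\ge\pi/4$ the bound on the remainder is immediate from Lemma \ref{DN}. For $|\arg\mu|\le\pi/4$ we use that $\la E(\mu)f,f\ra$ is real on the real axis, and we estimate its derivative by Cauchy's formula on discs of radius comparable to $r$.

\begin{lemma}\label{comm}
Let $0\le\psi\le2$ have Lipschitz constant $l\le r^{1/2}$. Then
$$|\la af,\psi^2f\ra-\la a\psi f,\psi f\ra|\le C\theta^{-2}l\,r^{-1/2}\|f\|_*^2 .$$
\end{lemma}

\begin{proof}
The spectral theorem gives
\begin{equation}\label{4.4}
\la L(t^2+L)^{-1}f,f\ra=\inf_{g\in H^1(\Gamma)}\bigl(\|f-g\|^2+t^{-2}\|\nabla g\|^2\bigr).
\end{equation}
The integral of \eqref{4.4} over $t\ge r$ is comparable to $e(f)$. Multiplying the minimizer by $\psi$, we get $e(\psi f)\le Ce(f)+Cl^2r^{-1}\|f\|^2$. Thus $\|\psi f\|_*\le C\|f\|_*$.

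With $S_t=(t^2+\mu^2+L)^{-1}$ we have $[a,\psi]=\frac2\pi\int_0^\infty t^2S_t[L,\psi]S_t\,dt$ in the sense of forms, and $|\la[L,\psi]u,v\ra|\le l(\|\nabla u\|\|v\|+\|u\|\|\nabla v\|)$. By \eqref{2.3},
$$\int_0^\infty t^2\|\nabla S_tf\|^2dt\le C\theta^{-2}e(f),\qquad\int_0^\infty t^2\|S_tf\|^2dt\le C\theta^{-2}r^{-1}\|f\|^2,$$
and the same holds for $S_t^*$. Hence $|\la[a,\psi]f,g\ra|\le C\theta^{-2}lr^{-1/2}\|f\|_*\|g\|_*$. Take $g=\psi f$.
\end{proof}

\section{Completeness in the case (I)}

\begin{proposition}\label{rays}
Assume {\rm(I)} and let $0<|\varphi|<\pi/2$. Then $\|T(re^{i\varphi})^{-1}\|\le C_\varphi$ for large $r$.
\end{proposition}

\begin{proof}
Suppose not. Then there are $r=r_n\to\infty$ and $f_n\in H^1(\Gamma)$ with $\|f_n\|=1$ and $T(\mu)f_n\to0$, where $\mu=re^{i\varphi}$. Hence $q[T](f_n)\to0$, and \eqref{4.2}, \eqref{4.3} give $\|f_n\|_*\le C$.

{\bf Step 1. Concentration on $\Gamma_-$.} Let $0\le\chi\le1$ be smooth and supported in $\{\kappa>0\}$. Lemmas \ref{DN} and \ref{comm}, applied to $\la Tf_n,\chi^2f_n\ra\to0$, give
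$$\la(a+\kappa/2+\mu(1-\gamma))\chi f_n,\chi f_n\ra\to0 .$$
Multiplying by $e^{-i\varphi}$ and taking imaginary parts, we get $\la(\re a+b+\kappa/2)\chi f_n,\chi f_n\ra\to0$. Hence $\chi f_n\to0$. Therefore $\Gamma_-\ne\emptyset$, and there are neighbourhoods $O_n$ shrinking to $\Gamma_-$ with $\|f_n\|_{L^2(O_n)}\to1$.

{\bf Step 2. Rescaling.} Since $a=(L-a^2)/2\mu$ and $|a|\le2L/r$, Lemma \ref{DN} implies
\begin{equation}\label{5.1}
\bigl(e^{-i\varphi}L/r+\kappa+2re^{i\varphi}(1-\gamma)\bigr)f_n=(1+L/r)^2z_n,\qquad\|z_n\|\to0 .
\end{equation}
Let $g_n=\mathbf 1_{[0,r^2]}(L)f_n$. Then $\|\nabla g_n\|^2\le Cr$ and $\|f_n-g_n\|\to0$. Choose $\ep_n\to0$ so that the integrals over $\Gamma$ of
$$\Phi_n=|f_n|^2+r^{-1}|\nabla g_n|^2+\ep_n^{-1}\bigl(|f_n-g_n|^2+|z_n|^2\bigr)$$
are bounded. There are points $x_n$ within distance $r^{-1/2}$ of $O_n$ such that
\begin{equation}\label{5.2}
\int_\Gamma\bigl(1+r^{1/2}\dist(x_n,\cdot)\bigr)^{-d}\,\Phi_n\le C\int_{B(x_n,r^{-1/2})}|f_n|^2 .
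\end{equation}
Indeed, integrate both integrals over all admissible centres. The first gives at most $Cr^{-(d-1)/2}$ and the second at least $cr^{-(d-1)/2}$. Passing to a subsequence, we have $x_n\to x_0\in\Gamma_-$.

Let $u_n(y)$ be the multiple of $f_n(\exp_{x_n}(r^{-1/2}y))$ with norm $1$ in $L^2(|y|<1)$. By \eqref{5.2} and Rellich's compactness theorem, a subsequence converges in $L^2_{\rm loc}(\R^{d-1})$ to some $u\ne0$ with $\int(1+|y|)^{-d}|u|^2<\infty$. The rescaled right hand side of \eqref{5.1} tends to $0$ in the sense of distributions. Locally uniformly in $y$,
$$2r\bigl(1-\gamma(\exp_{x_n}(r^{-1/2}y))\bigr)=\ell_n(y)-\gamma''(x_0)(y,y)+o(1),$$
where $\ell_n(y)=2r(1-\gamma(x_n))-2r^{1/2}d\gamma(x_n)y$.

The coefficients of $\ell_n$ are bounded. Otherwise, dividing \eqref{5.1} by their norm, we would get $\ell u=0$ for a non-zero affine function $\ell$. Hence $\gamma(x_0)=1$ and $d\gamma(x_0)=0$. By (I) this critical point is non-degenerate, so $\dist(x_n,x_0)=\oc(r^{-1/2})$. After a translation and a rotation in $y$, the limit equation is
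\begin{equation}\label{5.3}
\Bigl(e^{-i\varphi}\sum_{j=1}^{d-1}\bigl(-\pa_{y_j}^2+\tau_j^2y_j^2\bigr)+\kappa(x_0)\Bigr)u=0 .
\end{equation}
Here $\tau_j^2=e^{2i\varphi}c_j$ and $\re\tau_j>0$, where the $c_j\neq0$ are the eigenvalues of $-\gamma''(x_0)$.

{\bf Step 3. The model operator.} Let $H_n$ be the Hermite polynomials. The Schwartz functions $\prod_jH_{n_j}(\tau_j^{1/2}y_j)e^{-\tau_jy_j^2/2}$ are eigenfunctions of the operator in \eqref{5.3}, with eigenvalues
$$\kappa(x_0)+\sum_{c_j>0}(2n_j+1)\sqrt{c_j}-i\operatorname{sgn}\varphi\sum_{c_j<0}(2n_j+1)\sqrt{|c_j|}.$$
None of these numbers is zero. This is clear if some $c_j$ is negative, and otherwise it is \eqref{1.2}. The operator equals its transpose, so $u$ annihilates all these functions. Thus all moments of $ue^{-\sum\tau_jy_j^2/2}$ vanish. The Fourier transform of this function is entire, so $u=0$. This is a contradiction.
\end{proof}

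\begin{proof}[Proof of Theorem \ref{T1}]
Let $f\in\hc_\infty^+$, and assume either that $g\perp\ec$, or that $P_jf=0$ for all $j$ and $g$ is arbitrary. By Proposition \ref{entire}, $F$ is entire and of finite order. By Proposition \ref{rays}, \eqref{4.1} and (PL), it is a polynomial. Since $\lambda F(\lambda)\to\la f,g\ra$ as $\lambda\to+\infty$, we get $F=0$ and $\la f,g\ra=0$. In the first situation this gives $f\in\ec$, and in the second $f=0$. Finally, $V(t)$ is invertible on $\Ran P_j$, so every $f\in\dc$ satisfies $P_jf=0$ for all $j$.
\end{proof}

\section{Completeness in the case (II)}

Fix $\alpha=\min(\eta,1)/50$ and $\delta=\alpha/4$, with $\eta=1$ if $d=2$. For large $\rho$ introduce the regions $Z_\rho'\subset Z_\rho$ by
\begin{align*}
Z_\rho&=\{\rho/8<|\mu|<8\rho,\ \re\mu>\rho^{1-\delta}/8\},\\
Z'_\rho&=\{\rho/4<|\mu|<4\rho,\ \re\mu>\rho^{1-\delta}/4\}.
\end{align*}
In $Z_\rho$ we have $\theta\ge\rho^{-\delta}/64$.

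\begin{proposition}\label{rank}
For large $\rho$ there are orthogonal projections $\Pi,\Pi_0$ in $L^2(\Gamma)$, of rank $\oc(\rho^{1-\alpha})$, such that
$$T_\rho(\mu)=T(\mu)+\beta\Pi-\mu\rho^{-1}\Pi_0,\qquad\beta=\rho^{2\delta},$$
has the following properties in $Z_\rho$.

{\rm(a)} If $\im\mu\ne0$, then $\|T_\rho(\mu)^{-1}\|\le C\rho^2/|\im\mu|$.

{\rm(b)} If $\mu$ is real, $T_\rho(\mu)f=0$ and $f\ne0$, then $\la T_\rho'(\mu)f,f\ra<0$.
\end{proposition}

\begin{proof}
{\bf Step 1. The projections.} Let $\Pi_0=\mathbf 1_{[0,\rho^{1-\alpha}]}(L)$. Since $d\le3$, its rank is $\oc(\rho^{1-\alpha})$ by Weyl's law. Set
$$\ep=\rho^{-1/8},\qquad\ell=\rho^{-1/2-\alpha},\qquad X_\pm=X_\pm(\ep).$$
Divide $\Gamma$ into the Voronoi cells of a maximal $\ell$-separated set. If $d=2$, put $Y=\Gamma$. If $d=3$, let $Y$ be the union of the cells not contained in $X_+\cup X_-$. Define $\Pi f$ to be the mean of $f$ on each cell of $Y$, and $0$ outside $Y$.

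For $d=2$ the rank of $\Pi$ is $\oc(\ell^{-1})$. For $d=3$ the set $Y$ does not meet $X_\pm(2\ep)$, so by \eqref{1.3} the rank is $\oc(\ep^\eta\ell^{-2})$. In both cases it is $\oc(\rho^{1-\alpha})$. The Poincar\'e inequality on balls of radius $2\ell$, together with \eqref{4.4} for $t=1/\ell\le r$, gives
\begin{equation}\label{6.1}
\int_Y|g|^2-\la\Pi g,g\ra\le C\la L(\ell^{-2}+L)^{-1}g,g\ra\le C\ell^2r\,e(g)\le C\rho^{-2\alpha}e(g).
\end{equation}

{\bf Step 2. A multiplier.} If $d=2$, take $\psi=1$. If $d=3$, take
$$\psi=1+\phi_--\phi_+,\qquad\phi_\pm=\max\bigl(0,1-\dist(\cdot,X_\pm)/\ep\bigr),$$
with $\phi_\pm=0$ if $X_\pm$ is empty. We have $\gamma\ge1$ a.e. on $\{\phi_+>0\}$ and $\gamma\le1-\ep$ a.e. on $\{\phi_->0\}$, so these open sets are disjoint. Thus $0\le\psi\le2$, the Lipschitz constant of $\psi$ is at most $2/\ep$, and $(1-\gamma)(\psi^2-1)\ge0$. Moreover, $\psi=0$ on $X_+$, while $(1-\gamma)(\psi^2-1)\ge3\ep$ a.e. on $X_-$. Since $3\ep\re\mu\ge4\beta$, in both dimensions
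\begin{equation}\label{6.2}
\re\mu\,(1-\gamma)(\psi^2-1)+\beta\mathbf 1_Y\psi^2\ge\beta\psi^2\quad\text{a.e. on }\Gamma .
\end{equation}

{\bf Step 3. Positivity.} Write $q=q[T_\rho](f)=q[T](f)+\beta\la\Pi f,f\ra$ and
$$S=q+\re\la T_\rho f,(\psi^2-1)f\ra .$$
By \eqref{4.3}, Lemmas \ref{DN} and \ref{comm}, and the bound $\|[\Pi,\psi]\|\le C\ell/\ep$, we have
\begin{align*}
S\ge{}&\la bf,f\ra+\la(\re a+\kappa/2+\beta\Pi)\psi f,\psi f\ra+\re\mu\,\la(1-\gamma)(\psi^2-1)f,f\ra\\
&+\frac{\re\mu}\rho\|\Pi_0f\|^2-\frac{2r}\rho\|\Pi_0f\|\,\|\psi f\|-\rho^{-1/3}\|f\|_*^2 .
\end{align*}
Here we used that the errors $\theta^{-6}r^{-1/2}$, $\theta^{-2}\ep^{-1}r^{-1/2}$ and $\beta\ell/\ep$ are all $o(\rho^{-1/3})$.

Apply \eqref{6.1} to $g=\psi f$. Since $\beta\rho^{-2\alpha}=o(\theta^2)$, the resulting error is absorbed by $\la(\re a)\psi f,\psi f\ra$. By \eqref{6.2}, the second and third terms together are then at least $(\beta-C)\|\psi f\|^2$. The fourth and fifth together are at least
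$$\frac{\re\mu}{2\rho}\|\Pi_0f\|^2-16\theta^{-1}\|\psi f\|^2,$$
and $\theta^{-1}=o(\beta)$. On $\operatorname{Ker}\Pi_0$, \eqref{4.2} gives $b\ge c\theta^3\rho^{-\alpha}\ge\rho^{-2\alpha}$. Also $\re\mu/2\rho\ge\rho^{-2\alpha}$. Therefore
$$S\ge\rho^{-2\alpha}\|f\|^2-\rho^{-1/3}\|f\|_*^2 .$$
On the other hand, \eqref{4.2} and \eqref{4.3} give $q\ge\rho^{-\alpha}\|f\|_*^2-C\|f\|^2$. Since $2\alpha<1/4$ and $1/4+\alpha<1/3$, we obtain $S+\rho^{-1/4}q\ge\rho^{-1}\|f\|^2$. Hence
$$(1+\rho^{-1/4})\,q+3\|T_\rho f\|\,\|f\|\ge\rho^{-1}\|f\|^2 .$$
For non-real $\mu$ we have $|q|\le r\|T_\rho f\|\|f\|/|\im\mu|$, and (a) follows because $T_\rho$ has index zero. In the situation of (b) we get $0<q=-\mu\la T_\rho'f,f\ra$.
\end{proof}

\begin{proposition}\label{major}
Let $\mu(\zeta)=\zeta+\rho_0+(\zeta+\rho_0)^{1-\delta/2}$, with $\rho_0$ large. There is a harmonic function $h\ge0$ on $\re\zeta>0$ with the following property. If $f,g\in\hc$ have norm at most $1$ and $F=\la R(\cdot)f,g\ra$ has no poles in $\re\lambda<0$, then
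$$\log|F(-\mu(\zeta))|\le h(\zeta),\qquad\re\zeta>0 .$$
\end{proposition}

\begin{proof}
{\bf Step 1. A holomorphic determinant.} The operator $T_\rho-T$ has rank at most $m=\oc(\rho^{1-\alpha})$. So $D_\rho=\det(TT_\rho^{-1})\not\equiv0$ is meromorphic in $Z_\rho$. Its order at a point is $\operatorname{mult}(T)-\operatorname{mult}(T_\rho)$, where mult denotes the multiplicity of a zero of an operator function \cite{GS}. By Proposition \ref{rank}(a), all its poles are real.

For real $t$, let $n(t)$ and $n_\rho(t)$ be the numbers of negative eigenvalues of $T(t)$ and $T_\rho(t)$. The step function $\xi=n-n_\rho$ satisfies $|\xi|\le m$. Define
$$\Delta_\rho(\mu)=D_\rho(\mu)\exp\int_{\rho/8}^{8\rho}\frac{\xi(t)\,dt}{t-\mu}.$$
The exponential is a rational function. Its order at a real point of $Z_\rho$ is $-[\xi]$, where $[\,\cdot\,]$ denotes the jump from left to right.

By Rellich's perturbation theorem, the multiplicity at a real point is the sum of the orders of vanishing of the analytic eigenvalue branches. Hence $[n]\le\operatorname{mult}(T)$. By Proposition \ref{rank}(b), every vanishing branch of $T_\rho$ has negative derivative, so $[n_\rho]=\operatorname{mult}(T_\rho)$. Thus the order of $\Delta_\rho$ is $\operatorname{mult}(T)-[n]\ge0$ at real points and $\operatorname{mult}(T)$ at the others. We conclude that $\Delta_\rho$ is holomorphic in $Z_\rho$, and that its zeros and their orders do not depend on $\rho$.

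{\bf Step 2. Local bounds.} For an operator $X$ of rank at most $m$, both $|\det(1-X)|$ and $\|\det(1-X)(1-X)^{-1}\|$ are at most $(1+\|X\|)^m$ (see \cite[Chapters IV, V]{GK}). Apply this to $TT_\rho^{-1}$, $T_{2\rho}T_\rho^{-1}$ and $T_\rho T_{2\rho}^{-1}$, and use Proposition \ref{rank}(a) and \eqref{4.1}. The integral in the definition of $\Delta_\rho$ is $\oc(m\log(\rho^3/|\im\mu|))$. It follows that the subharmonic functions
$$\log|\Delta_\rho(\mu)|,\qquad\log|\Delta_\rho(\mu)F(-\mu)|,\qquad\pm\log|\Delta_\rho/\Delta_{2\rho}|$$
are at most $C\rho^{1-\alpha}\log(\rho^3/|\im\mu|)$. This holds in $Z_\rho$ for the first two, and in $Z_\rho\cap Z_{2\rho}$ for the last. Averaging over discs of radius $1$, we find that they are at most
\begin{equation}\label{6.3}
C\rho^{1-\alpha}\log\rho
\end{equation}
in $Z'_\rho$ and in $Z'_\rho\cap Z_{2\rho}'$ respectively. The constant does not depend on $f$ and $g$.

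{\bf Step 3. Gluing.} Let $\rho$ run over the powers of $2$, and let $\sum_\rho\chi(|\mu|/\rho)=1$ with $0\le\chi\in C_0^\infty(1/2,2)$. On $Z=\{\re\mu>|\mu|^{1-\delta},\ |\mu|>\rho_1\}$, with $\rho_1$ large, put
$$u(\mu)=\sum_\rho\chi(|\mu|/\rho)\log|\Delta_\rho(\mu)| .$$
Near a point of $Z$ with $\rho\le|\mu|\le2\rho$ we have
$$u=\log|\Delta_{2\rho}|+\chi(|\mu|/\rho)\log|\Delta_\rho/\Delta_{2\rho}| .$$
The last logarithm is harmonic and bounded by \eqref{6.3} on the disc of radius $\rho^{1-\delta}/4$ about this point. Its gradient is therefore $\oc(\rho^{\delta-\alpha}\log\rho)$. So the Laplacian of the second term is $\oc(|\mu|^{p-2})$, where $p=1-\alpha/2$, and $u+C_1|\mu|^p$ is subharmonic in $Z$ for large $C_1$.

By \eqref{6.3}, $u+\log^+|F(-\mu)|\le C|\mu|^p$. Since $p<1$, we have $\re\mu^p\ge c|\mu|^p$. Hence for large $C_2$ the superharmonic function
$$v=C_2\re\mu^p-C_1|\mu|^p-u$$
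majorizes $\log^+|F(-\mu)|$ in $Z$. For large $\rho_0$ the map $\mu(\zeta)$ sends $\re\zeta>0$ into $Z$. Let $h$ be the greatest harmonic minorant of $v(\mu(\zeta))$. It does not depend on $f$ and $g$, and it majorizes every subharmonic minorant of $v(\mu(\zeta))$.
\end{proof}

The map $\mu(\zeta)$ is injective, since $\re\mu'>0$, and $\re\mu(\zeta)\ge\re\zeta$. Its image contains all large points of any sector $|\arg\mu|\le\varphi<\pi/2$, and there $\zeta=\mu(1+o(1))$. By the Herglotz representation,
\begin{equation}\label{6.4}
h(\zeta)=t_1\re\zeta+\re H(\zeta),
\end{equation}
where $t_1\ge0$, $H$ is holomorphic, $\re H\ge0$, and $H(\zeta)=o(|\zeta|)$ at infinity in such sectors.

\begin{proof}[Proof of Theorem \ref{T2}]
{\bf Step 1. Exponential type.} Let $f\in\hc_\infty^+$ and $g\in\hc$ be unit vectors such that $F$ has no poles in $\re\lambda<0$. By Proposition \ref{entire}, $F$ is entire of order at most $d+1$. Fix $\varphi<\pi/2$ with $\pi-2\varphi<\pi/(d+1)$. The function $F$ is bounded in $|\arg\lambda|\le\varphi$. By Proposition \ref{major} and \eqref{6.4}, it is $\oc(e^{(t_1+1)|\lambda|})$ in $|\arg(-\lambda)|\le\varphi$.

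The Phragm\'en--Lindel\"of principle in the two remaining sectors shows that $F$ has exponential type at most $t_2$, with $t_2$ independent of $f$ and $g$. By the Paley--Wiener theorem,
\begin{equation}\label{6.5}
\la V(t)f,g\ra=0,\qquad t\ge t_2 .
\end{equation}
If $P_jf=0$ for all $j$, this applies to every $g$ and gives $V(t_2)f=0$. Conversely, as noted in Section 5, every $f\in\dc$ satisfies $P_jf=0$ for all $j$. This proves the description of $\dc$ and shows that $t_0\le t_2$.

{\bf Step 2. The exact time.} Let $g\perp\ec$ be a unit vector. Since $R(\lambda)^*=JR(\bar\lambda)J$, the function $R(\lambda)Jg$ has no poles in $\re\lambda<0$. Proposition \ref{major} gives $\|R(-\mu(\zeta))Jg\|\le e^{h(\zeta)}$. Regard $\zeta$ as a function of $\mu$ and put
$$\Phi(\mu)=\mu^{-3}e^{-H(\zeta)},\qquad W(\mu)=\Phi(\mu)R(-\mu)Jg .$$
Then $|\Phi|\le|\mu|^{-3}$ and $\|W\|\le|\mu|^{-3}e^{t_1\re\zeta}$. Let $\mathcal C$ be the image of the line $\re\zeta=1$, and define
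$$w(t)=\int_{\mathcal C}e^{-\mu t}W(\mu)\,d\mu,\qquad t\ge0 .$$
Closing the contour to the right shows that $w(t)=0$ for $t\ge t_1$, and that
$$w'(t)-Gw(t)=\Bigl(\int_{\mathcal C}e^{-\mu t}\Phi(\mu)\,d\mu\Bigr)Jg=0,\qquad t\ge0 .$$
So $w(t)=V(t)w(0)$ with $w(0)\in\dc$. Therefore $w(t)=0$ for $t\ge t_0$. For $\re z<0$ it follows that
$$\int_{\mathcal C}\frac{e^{-\mu t_0}W(\mu)}{\mu-z}\,d\mu=\int_0^\infty e^{zs}w(t_0+s)\,ds=0 .$$
By analytic continuation this Cauchy integral vanishes everywhere to the left of $\mathcal C$. By the jump formula it equals $\pm2\pi ie^{-zt_0}W(z)$ to the right of $\mathcal C$. Hence $e^{-\sigma t_0}W(\sigma)$ is bounded as $\sigma\to+\infty$. Since $\log|\Phi(\sigma)|=o(\sigma)$, for every $f\in\hc_\infty^+$ we get
$$\limsup_{\sigma\to+\infty}\sigma^{-1}\log|\la R(-\sigma)f,g\ra|\le t_0 .$$
By \eqref{6.5}, the continuous function $\la V(t)f,g\ra$, $t\ge0$, has compact support. Unless it vanishes identically, the upper limit above is the right end point of this support. Therefore $\la V(t_0)f,g\ra=0$ for all $g\perp\ec$, that is, $V(t_0)f\in\ec$.
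\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
By Proposition \ref{zero}, completeness means $\hc_\infty^+=\{0\}$. In the case (I) this is equivalent to $\ec=\{0\}$ by Theorem \ref{T1}. In the case (II) it is equivalent to $\ec=\dc=\{0\}$ by Theorem \ref{T2}.

In the case (I), let $f\in\hc_\infty^+\cap\overline{\Ran W_-}$. Then $f$ is orthogonal to $\hc_\infty^-\supset\Ran P_j^*$. So $P_jf=0$ for all $j$, and $f=0$. The orthogonal complement of the sum of the two spaces is the image of their intersection under $J$, so the sum is dense.
\end{proof}

\section{Appendix}

We show that \eqref{1.2} cannot be dropped from Theorem \ref{T1}, and that $t_0$ can be positive in Theorem \ref{T2}. The construction is elementary and we claim no novelty for it. For disappearing solutions in general, see \cite{M1,G}.

Take an obstacle with a dent, so that near the origin $\Omega=\{x_d>p(x')\}$, where $p(0)=0$, $\nabla p(0)=0$ and $p''(0)$ has eigenvalues $\omega_j>0$. Choose a smooth $\gamma$ such that $0<\gamma<1$ away from the origin and, near the origin,
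$$\gamma=\nu_d=(1+|\nabla p|^2)^{-1/2}.$$
Let $s>0$ be small and let $0\ne\phi\in C_0^\infty(0,s)$. For $t\ge0$ set $u=\phi(t+x_d)$ in the small cap $\{p(x')<x_d<s\}$ at the origin, and $u=0$ in the rest of $\Omega$. This is a smooth solution of the wave equation, and $\pa_\nu u=\gamma\,\pa_tu$ on $\Gamma$. It is non-zero at $t=0$ and vanishes for $t\ge s$. Hence $\dc\ne\{0\}$ and $t_0>0$.

The origin is the only point where $\gamma=1$. The Hessian of $\gamma$ there has eigenvalues $-\omega_j^2$, while $\kappa(0)=-\sum_j\omega_j$. So all requirements of (I) are met except \eqref{1.2} for $n_1=\dots=n_{d-1}=0$. For $d=2,3$ the example belongs to the case (II).

\end{document}
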